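\documentclass[10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\HH}{\mathcal H}
\newcommand{\Ev}{\mathcal E}
\newcommand{\z}{\boldsymbol z}
\newcommand{\h}{\boldsymbol h}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title[Sharp error bounds in every dimension]{Extremes of vector-valued
Gaussian processes: sharp error bounds in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:} Let $X_1,\dots,X_n$ be independent centered Gaussian processes
with continuous paths. We approximate
\[
\PP\big(\exists_{t\in[0,T]}\,\forall_{i\le n}\ X_i(t)>f_i(t)\big)
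\]
by formulas of Pickands and Piterbarg type, with non-asymptotic bounds on the
relative error whose constants depend neither on $n$ nor on the levels. The
coordinates may have different laws and different smoothness, and the levels need
not be high. Both locally stationary coordinates and coordinates with non-constant
variances are treated. In the first case two examples show that the bound is
attained. In the second, the three classical regimes are governed by a parameter
that involves the dimension: at a fixed level the transition is at $\alpha=2\beta$
instead of $\alpha=\beta$.

\section{Introduction}

Let $\{X_i(t),t\in[0,T]\}$, $1\le i\le n$, be independent centered Gaussian
processes with continuous paths, and let $f_1,\dots,f_n$ be continuous functions.
This paper concerns the conjunction probability
\begin{equation}\label{aim}
p=\PP\big(\exists_{t\in[0,T]}\,\forall_{i\le n}\ X_i(t)>f_i(t)\big).
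\end{equation}
In the statistical problem that motivates it \cite{WF}, $n$ is the number of
subjects. A conjunction is rare when the levels are high, but also when the levels
are moderate and $n$ is large.

For $n=1$ the asymptotics of $p$ at a high level $u$ is given by the theorems of
Pickands and Piterbarg; see \cite{Pit}. D\c{e}bicki, Hashorva, Ji and Tabi\'s
\cite[Theorems 4.1 and 4.3]{DHJT} extended both to any fixed $n$. Later work added
trends \cite{BDL}, dependent coordinates \cite{DHW}, random fields \cite{IK,EA} and
other path functionals \cite{ISN}. To our knowledge, these results all keep $n$
fixed, let $u\to\infty$, and give no rate of convergence. For smooth processes and
fixed $n$, Pham \cite{Pham} obtained an exponentially small error from Rice's
formula, which is not available for rough paths. Orthants of growing dimension
appear in \cite{HR}, where the hitting time of Brownian motion is studied.

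Our goal is to turn both theorems of \cite{DHJT} into inequalities that hold for
all dimensions and levels at once. Here is a special case. Let $\Psi$ and $\varphi$
be the standard normal tail and density, and let $\lambda=\varphi/\Psi$. If $T=1$,
all $X_i$ have covariance $e^{-|t-s|^\kappa}$, and $f_i\equiv u\ge0$, then, as soon
as $n+u$ exceeds a constant,
\[
p=\HH_{\boldsymbol 1}\,\lambda(u)^{2/\kappa}\,\Psi(u)^n
\left(1+O\Big(\frac1{n(1+u)^2}+\frac1{(n(1+u))^{2/\kappa}}\Big)\right).
\]
Here $\HH_{\boldsymbol 1}$ is the $n$-dimensional Pickands constant of
\cite{DHJT}, and the implied constants depend only on $\kappa$.
Theorem~\ref{T1} gives such a bound for locally stationary coordinates with
unequal indices and unequal, time-dependent levels. It loses no logarithms, and
Proposition~\ref{sharp} shows that it is attained. Theorem~\ref{T2} gives one
formula, with a similar bound, for all three regimes of the non-stationary case.
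Unlike \cite{DHW}, we keep the independence of the coordinates.

The usual double-sum argument loses a constant factor in each coordinate, and so
cannot be uniform in $n$. We use an exact expansion over pairs of blocks instead.
In each term we replace the coordinates one at a time, as in Lindeberg's proof of
the central limit theorem. One replacement is estimated by Gaussian interpolation
of smoothed maxima, a standard device (see \cite{Cha}), arranged here so that the
decay in the distance between the blocks is retained.

{\it Organization of the paper:} Section 2 contains the notation and a quantitative
Pickands--Piterbarg lemma. Section 3 gives estimates of the constants, Section 4
the main results, and Section 5 the proofs.

\section{Notation and preliminaries}

Fix $L\ge2$ and $\gamma\in(0,1]$. All indices $\kappa,\kappa_i$ lie in
$[2\gamma,2]$. Unless stated otherwise, $C$ and $c$ are positive constants that
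depend only on $L$ and $\gamma$, and $A\asymp B$ means $cB\le A\le CB$. Auxiliary
results will be applied with $L$ replaced by a larger constant of this kind. We
write $\|\cdot\|$ for the supremum norm on the interval at hand, and
$\osc_Jf=\sup_Jf-\inf_Jf$. The letter $\omega$ denotes a non-decreasing concave
function $[0,\infty)\to[0,L]$ with $\omega(0+)=0$. Thus $\omega(mx)\le m\omega(x)$
for $m\ge1$.

It is well known that $\lambda'(u)=\lambda(u)(\lambda(u)-u)\in(0,1)$. Hence
\begin{equation}\label{taylor}
\lambda(u)x-x^2/2\le\log\Psi(u-x)-\log\Psi(u)\le\lambda(u)x,\qquad u,x\in\R.
\end{equation}
Moreover $\lambda(u)\asymp1+|u|$ for $u\ge-L$.

Let $B_i$ be independent standard fractional Brownian motions with
$\Var B_i(t)=|t|^{\kappa_i}$. For $\z\in[0,\infty)^n$ and continuous
$\h=(h_1,\dots,h_n)$ put
\[
W_i(t)=\sqrt2z_iB_i(t)-z_i^2|t|^{\kappa_i},\qquad
O=\{t:\ \forall_{i\le n}\ W_i(t)+h_i(t)>w_i\}.
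\]
Let $\nu_{\z,\h}$ be the distribution of $O$ under the $\sigma$-finite measure
$e^{w_1+\dots+w_n}d\boldsymbol w\otimes\PP$, and set
$\HH_{\z,\h}(E)=\nu_{\z,\h}(O\cap E\ne\emptyset)$. By the Cameron--Martin formula,
$\nu_{\z,\h}$ does not change if $W_i(t)$ is replaced by $W_i(t-t_*)$; see
\cite{KSH}. Shifting $\boldsymbol w$ gives
\begin{equation}\label{shift}
\HH_{\z,\h}(E)\le\HH_{\z,\h'}(E)\exp\Big(\sum_i\sup_E(h_i-h_i')\Big).
\end{equation}
By subadditivity we may define the generalized Pickands constant
\[
\HH_{\z}=\lim_{S\to\infty}S^{-1}\HH_{\z,0}([0,S])=\inf_{S>0}S^{-1}\HH_{\z,0}([0,S]).
\]
For equal indices these are the constants of \cite{DHJT}.

Let $\Delta_k$ be consecutive closed intervals of length $\tau$, called blocks.
For $k\le l$ let $\Ev_{kl}$ be the event that $O$ meets $\Delta_k$ and $\Delta_l$
but no $\Delta_j$ with $k<j<l$. If $O$ meets exactly $j\ge1$ blocks, then exactly
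$j-1$ of the events $\Ev_{kl}$ with $k<l$ occur. Therefore
\begin{equation}\label{expand}
1\Big\{O\cap\bigcup_k\Delta_k\ne\emptyset\Big\}
=\sum_k1_{\Ev_{kk}}-\sum_{k<l}1_{\Ev_{kl}}.
\end{equation}
In particular, with $\mu_m(\z)=\nu_{\z,0}(\Ev_{1m})$,
\begin{equation}\label{series}
\HH_{\z,0}([0,N\tau])=N\mu_1-\sum_{m=2}^N(N-m+1)\mu_m,\qquad
\tau\HH_{\z}=\mu_1-\sum_{m\ge2}\mu_m .
\end{equation}
The notation $\PP(\Ev_{kl})$ refers to the set $O=\{t:\forall_i\ X_i(t)>f_i(t)\}$.
The next result is our form of the Pickands--Piterbarg lemma.

\begin{prop}\label{PP}
Let $J=\Delta_k\cup\dots\cup\Delta_l$, $m=l-k+1$ and $t_*\in\Delta_k$. Let the
$X_i$ have unit variance and correlations $r_i$, and let $f_i\ge-L$, $z_i>0$. Put
\[
\lambda_i=\lambda(f_i(t_*)),\qquad y_i=z_i\tau^{\kappa_i/2},\qquad
\delta_i=y_i/\lambda_i,\qquad\Lambda=\sum_iy_i .
\]
Suppose that $\Lambda\le L$, $\max_i\delta_i\le c$, and that for all $i$ and all
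$s\ne t$ in $J$
\[
\Big|\log\frac{\lambda_i^2(1-r_i(s,t))}{z_i^2|t-s|^{\kappa_i}}\Big|\le\eta\le L,
\qquad L^{-1}\le\frac{\lambda(f_i(t))}{\lambda_i}\le L.
\]
Define $\Pi=\prod_i\Pi_i$, $\Pi'=\prod_i\Pi_i'$ and $D=\eta+\sum_iD_i$, where
\begin{gather*}
\Pi_i^2=\max_{\Delta_k}\Psi(f_i)\max_{\Delta_l}\Psi(f_i),\qquad
(\Pi_i')^2=\max_{\Delta_k}e^{h_i}\max_{\Delta_l}e^{h_i},\\
D_i=(\delta_i+\osc_Jf_i)^2+\|h_i-\log\Psi(f_i)\|.
\end{gather*}
Then
\begin{gather}
\PP(\Ev_{kl})\le C\,\Pi\,e^{-c\Lambda m^\gamma},\qquad
\nu_{\z,\h}(\Ev_{kl})\le C\,\Pi'e^{-c\Lambda m^\gamma},\label{apriori}\\
|\PP(\Ev_{kl})-\nu_{\z,\h}(\Ev_{kl})|\le Cm^4D\,(\Pi+\Pi')\,e^{-c\Lambda m^\gamma}.
\label{local}
\end{gather}
The second bound in \eqref{apriori} requires only $\Lambda\le L$.
\end{prop}

\section{Estimates of the generalized Pickands and Piterbarg constants}

To pass from absolute to relative errors we need the order of the constants,
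uniformly in $n$. For $\z\ne0$ define the time scale $q=q(\z)$ by
\[
\sum_{i=1}^nz_i\,q^{\kappa_i/2}=1 .
\]

\begin{prop}\label{Pick}
We have $\HH_{\z}\asymp1/q(\z)$. The constants $\HH_{\z,\h}(E)$ and $\HH_{\z}$ are
non-decreasing in each $z_i$, and $\HH_{\z}$ is continuous in $\z$.
\end{prop}

For equal indices the order is $(\sum_iz_i)^{2/\kappa}$, whereas the lower bound
in \cite[Proposition 3.2]{DHJT} has order $(\sum_iz_i^2)^{1/\kappa}$.

\begin{prop}\label{Piter}
Let $E$ be $\R$, $[0,\infty)$ or $(-\infty,0]$. Let each $h_i$ be a multiple of
$|t|^\beta$ on each half-line, and suppose that for some $\ell>0$
\[
\sum_i|h_i(t)|\le L|t/\ell|^\beta,\qquad\sum_ih_i(t)\le-L^{-1}|t/\ell|^\beta,
\qquad t\in E.
\]
Then $\HH_{\z,\h}(E)\asymp1+\ell/q$, with constants depending also on $\beta$.
Moreover, uniformly in $n$, $\z$, $\h$ and the indices,
\[
\HH_{\z,\h}(E)\sim\HH_{\z}\int_Ee^{\sum_ih_i(t)}dt\ \text{ as }\ell/q\to\infty,
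\qquad\HH_{\z,\h}(E)\sim\HH_{0,\h}(E)\ \text{ as }\ell/q\to0 .
\]
\end{prop}

\section{Main results}

Throughout this section $\psi(t)=\prod_{i\le n}\Psi(f_i(t))$.

\subsection{Locally stationary coordinates}
Let the $X_i$ have unit variance. We assume that there are positive continuous
functions $a_i$ such that, for all $i$ and all $x,s,t\in[0,T]$ with $s\ne t$,
\begin{gather}
\Big|\log\frac{1-r_i(s,t)}{a_i(x)|t-s|^{\kappa_i}}\Big|
\le\omega\big(\max(|s-x|,|t-x|)\big),\label{A}\\
f_i(t)\ge-L,\qquad\lambda(f_i(s))\le L\lambda(f_i(t)).\label{B}
\end{gather}
By compactness, every finite family that is locally stationary in the sense of
\cite[Theorem 4.1]{DHJT} satisfies \eqref{A} for some $L$ and $\omega$. Put
\begin{gather*}
z_i(t)=\lambda(f_i(t))\sqrt{a_i(t)},\qquad q=q(\z(0)),\\
\zeta=\sup_\Delta\sum_i\osc_\Delta\log\Psi(f_i),
\end{gather*}
where $\Delta$ runs over the subintervals of $[0,T]$ of length at most $q$. For
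constant levels $\zeta=0$.

\begin{theo}\label{T1}
Assume \eqref{A} and \eqref{B}, and let
\[
\ve=\sum_{i=1}^na_i(0)q^{\kappa_i}+\frac qT+\omega(q)+\zeta .
\]
There are $c,C>0$, depending only on $L$ and $\gamma$, such that if $\ve\le c$ then
\[
\left|\frac{p}{\int_0^T\HH_{\z(t)}\,\psi(t)\,dt}-1\right|\le C\ve .
\]
\end{theo}

Suppose that $T=1$, $a_i\ge1/L$ and the levels are constant, and let
$S=n+\sum_i|f_i|$. Then $a_i\le C$ by \eqref{A}, so $\sum_iz_i(0)\asymp S$. For
large $S$ it follows that $q\le C/S$ and $\sum_ia_i(0)q^{\kappa_i}\le Cq^\gamma$.
For equal indices $q\asymp S^{-2/\kappa}$. This gives the following corollary.

\begin{cor}\label{C1}
Assume \eqref{A} with $T=1$ and $a_i\ge1/L$, and let the $f_i\ge-L$ be constants.
Then
\[
p\sim\int_0^1\HH_{\z(t)}\,dt\ \prod_{i=1}^n\Psi(f_i)
\]
whenever $S=n+\sum_i|f_i|\to\infty$. If all $\kappa_i=\kappa$, the relative error is
$O\big(nS^{-2}+S^{-2/\kappa}+\omega(S^{-2/\kappa})\big)$.
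\end{cor}

The terms $\omega(q)$ and $\zeta$ measure the regularity of the data. Each of the
other two terms of $\ve$ can be the exact order of the error.

\begin{prop}\label{sharp}
Let $T=1$.

i) If $r_i(s,t)=\cos(t-s)$ and the $f_i\ge0$ are constants, then for every $n$
\[
\frac p{\HH_{\z}\psi}-1=\sqrt\pi\,q\asymp\ve .
\]

ii) If $r_i(s,t)=e^{-|t-s|^\kappa}$ with $\kappa\in(0,2)$, and $f_i\equiv0$, then
for large $n$
\[
1-\frac p{\HH_{\z}\psi}\asymp\frac1n\asymp\ve,
\]
with constants depending on $\kappa$. Here $q+\omega(q)=o(1/n)$.
\end{prop}

{\bf Remarks:} a) Let $n$ be fixed, $f_i\sim c_iu$ with $c_i>0$, and
$\kappa=\min_i\kappa_i$. By self-similarity, $u^{-2/\kappa}\HH_{\z(t)}$ is the
Pickands constant with weights $z_i(t)u^{-\kappa_i/\kappa}$, and these tend to
$c_i\sqrt{a_i(t)}1_{\{\kappa_i=\kappa\}}$. So Theorem~\ref{T1} and
Proposition~\ref{Pick} contain \cite[Theorem 4.1]{DHJT}. In that setting our formula
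has relative error $O(u^{-2}+u^{-2/\kappa}+\omega(u^{-2/\kappa}))$, also for
unequal indices.

b) The lower bound on the levels cannot be dropped from Corollary~\ref{C1}. Take
$r_i=e^{-|t-s|}$, $f_i\equiv-v$ and $n=\lceil\log v/\Psi(v)\rceil$, with
$v\to\infty$. Then $\psi\sim1/v$ and $\HH_{\z}\asymp(v\log v)^2$, so
$\HH_{\z}\psi\to\infty$.

\subsection{General non-stationary coordinates}
Now let $X_i$ have standard deviation $\sigma_i(t)\in[1/L,L]$ and correlation
$r_i$, let $u\ge1/L$, and consider
\[
p_u=\PP\big(\exists_{t\in[0,T]}\,\forall_{i\le n}\ X_i(t)>u\big).
\]
This is \eqref{aim} for the processes $X_i/\sigma_i$ and the levels
$f_i=u/\sigma_i$. Fix $t_0\in[0,T]$ and $\beta>0$. Constants may now depend also on
$T,t_0,\beta$ and $\omega$. The following conditions are versions of those in
\cite{DHJT} that are uniform in $i$.

{\bf Assumption I:} $\psi(t)\le\psi(t_0)\exp(-nu^2|t-t_0|^\beta/L)$ on $[0,T]$.

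{\bf Assumption II:} There are $a_i=a_i(t_0)\in(0,L]$ such that \eqref{A} holds for
$x=t_0$ and $|s-t_0|,|t-t_0|\le1/L$.

{\bf Assumption III:} There are $\underline b_i,\overline b_i\in[-L,L]$ such that,
with $b_i(t)=(\underline b_i1_{\{t\le0\}}+\overline b_i1_{\{t>0\}})|t|^\beta$,
\[
\Big|\frac{\sigma_i(t_0)}{\sigma_i(t_0+t)}-1-b_i(t)\Big|\le|t|^\beta\omega(|t|),
\qquad|t|\le1/L,\quad t_0+t\in[0,T].
\]

{\bf Assumption IV:} $\EE(X_i(t)-X_i(s))^2\le L|t-s|^{2\gamma}$ on $[0,T]$.

Let $E$ be $[0,\infty)$, $\R$ or $(-\infty,0]$ according as $t_0=0$, $0<t_0<T$ or
$t_0=T$. Put
\begin{gather*}
z_i=\lambda(f_i(t_0))\sqrt{a_i},\qquad h_i(t)=-\lambda(f_i(t_0))f_i(t_0)b_i(t),\\
q=q(\z),\qquad\ell=(nu^2)^{-1/\beta}.
\end{gather*}

\begin{theo}\label{T2}
Under Assumptions I--IV, if $nu^2\ge C$ then
\[
\left|\frac{p_u}{\HH_{\z,\h}(E)\,\psi(t_0)}-1\right|\le C\ve,\qquad
\ve=\sum_{i=1}^na_i\min(q,\ell)^{\kappa_i}+\frac1{nu^2}+\omega(\ell).
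\]
\end{theo}

The sum in $\ve$ is at most $C\ell^\gamma$, so $\ve\to0$ whenever $nu^2\to\infty$.
Proposition~\ref{Piter} then identifies the three regimes.

\begin{cor}\label{C2}
Let Assumptions I--IV hold and let $nu^2\to\infty$.

i) If $\ell/q\to\infty$, then
$p_u\sim\HH_{\z}\,\Gamma(1+1/\beta)\,\Theta\,\psi(t_0)$, where
$\Theta=\sum_{t\in E\cap\{-1,1\}}|\sum_ih_i(t)|^{-1/\beta}$.

ii) If $\ell/q\asymp1$, then $p_u\sim\HH_{\z,\h}(E)\psi(t_0)\asymp\psi(t_0)$.

iii) If $\ell/q\to0$, then $p_u\sim\HH_{0,\h}(E)\psi(t_0)$.
\end{cor}

{\bf Remarks:} a) If all $\kappa_i=\alpha$ and $a_i\ge1/L$, then
$\ve\le C/(nu^2)+\omega(\ell)$ and
\[
\ell/q\asymp n^{2/\alpha-1/\beta}\,u^{2/\alpha-2/\beta}.
\]
So the transition is at $\alpha=\beta$ for fixed $n$, but at $\alpha=2\beta$ for
fixed $u$. For example, $n$ fractional Brownian motions on $[1/2,1]$ with Hurst
index $H\in(0,1)$ give $p_u\asymp(1+n^{1/H-1}u^{1/H-2})\Psi(u)^n$.

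b) Let $n$ be fixed and $g=\sum_i\sigma_i^{-2}$. Since $0<\lambda(x)-x<1/x$ for
$x>0$, Assumption III gives
$\log(\psi(t_0)/\psi(t))=u^2(g(t)-g(t_0))/2+O(|t-t_0|^\beta)$. Hence the
hypotheses of \cite[Theorem 4.3]{DHJT} imply ours on a neighbourhood of $t_0$ for
large $u$. The rest of $[0,T]$ is negligible by \cite[Lemma 5.2]{DHJT}, so
Corollary~\ref{C2} covers the setting of that theorem. The constant
$\HH_{0,\h}(E)$ equals the value $1$ stated there exactly when all $b_i\ge0$ on
$E$. For fixed $n$, the larger constant for mixed signs already appears in
\cite{BDL,DHW}.

\section{Proofs}

We use three standard facts about a centered continuous Gaussian process $G$ on a
compact set.
\begin{itemize}
\item[(F1)] $\EE\exp\sup(G-\frac12\Var G)\le\exp\EE\sup G$ (Vitale \cite{Vit}).
\item[(F2)] If $\Var G\le\sigma^2$ and $x\ge0$, then
$\PP(\sup G>\EE\sup G+x)\le\Psi(x/\sigma)$. This is Borell's inequality
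\cite{Bor}, together with the fact that the median of $\sup G$ does not exceed its
mean \cite{Kwa}.
\item[(F3)] Let $G$ be defined on an interval of length $m\tau$, $m\ge1$, vanish at
one point, and satisfy $\Var(G(t)-G(s))\le y^2|(t-s)/\tau|^\kappa$. Then
$\EE\|G\|^6\le C(my)^6$ and $\EE e^{\|G\|}\le e^{Cmy+m^2y^2}$, by Dudley's bound and
Gaussian concentration \cite{AT}.
\end{itemize}

We also use the following regression. Let $X$ have unit variance and correlation
$r$ on an interval containing $t_*$. Put $d(s,t)^2=2(1-r(s,t))$, and suppose that
$\rho=\|d(\cdot,t_*)\|\le1$. Then $r_*=r(\cdot,t_*)$ satisfies $r_*\ge1/2$ and
$0\le1/r_*-1\le\rho^2$. The process $Z=X-r_*X(t_*)$ is independent of $X(t_*)$,
vanishes at $t_*$, and has increments of variance at most $d^2$. If $f(t_*)=u$ and
$V=u+(Z-f)/r_*$, then
\begin{equation}\label{reg}
X(t)>f(t)\iff V(t)>u-X(t_*),\qquad\|V\|\le2\|Z\|+2\osc f+|u|\rho^2 .
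\end{equation}

The bounds in the first lemma have no constant in front of the exponential. This
is what allows us to multiply them over any number of coordinates.

\begin{lem}\label{two}
Let $J=\Delta_k\cup\dots\cup\Delta_l$, $m=l-k+1$, and let $\Delta$ be a block of $J$.

i) Let $X$ be centered with unit variance, $u\ge-L$, $\delta\le c$ and
$y=\lambda(u)\delta\le L$. If $1-r(s,t)\le L\delta^2|(t-s)/\tau|^\kappa$ on $J$, then
$\PP(\sup_\Delta X>u)\le\Psi(u)e^{Cy}$. If also
$1-r(s,t)\ge L^{-1}\delta^2|(t-s)/\tau|^\kappa$, then
\[
\PP\Big(\sup_{\Delta_k}X>u,\ \sup_{\Delta_l}X>u\Big)\le\Psi(u)e^{y(C-cm^\gamma)} .
\]

ii) Let $W=W_i$ and $y=z_i\tau^{\kappa_i/2}\le L$. Then
$\EE e^{\sup_\Delta W}\le e^{Cy}$ and
\[
\EE\min\big(e^{\sup_{\Delta_k}W},e^{\sup_{\Delta_l}W}\big)\le e^{y(C-cm^\gamma)} .
\]
\end{lem}

\begin{proof}
i) Write $\lambda=\lambda(u)$ and apply \eqref{reg} on $\Delta$ with $f\equiv u$.
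Here $\rho\le C\delta$ and $\lambda|u|\rho^2\le Cy$. By \eqref{taylor} and (F3),
\[
\PP(\sup\nolimits_\Delta X>u)=\EE\Psi(u-\sup V)\le\Psi(u)\,\EE e^{\lambda\|V\|}
\le\Psi(u)e^{Cy}.
\]
Let $t,t'$ be the left endpoints of $\Delta_k,\Delta_l$, and $d=d(t,t')$. Since
$d\ge c\delta(m-1)^\gamma$, it suffices to bound the joint probability $Q$ by
$\Psi(u)e^{Cy-c\lambda d}$. Let $K$ be a large constant.

Suppose first that $\lambda d>K$. As $d\le2$, $\lambda$ is large, so
$u\ge\lambda/2$. Also $d\ge K\delta/L$, so $d(s,s')\ge d/2$ on
$\Delta_k\times\Delta_l$. On this set the field $(X(s)+X(s'))/2$ has variance at
most $1-d^2/16$ and expected supremum at most $C\delta$. By (F2) and \eqref{taylor},
\[
Q\le\Psi\big((u-C\delta)(1+d^2/32)\big)\le\Psi(u)e^{Cy-\lambda^2d^2/128},
\]
which suffices.

Suppose next that $\lambda d\le K$. Integrating the bivariate normal density with
respect to the correlation gives
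\[
I:=\PP(X(t)\le u<X(t'))=\frac1{2\pi}\int_0^{\arccos r(t,t')}
e^{-u^2/(1+\cos\phi)}\,d\phi .
\]
The upper limit is at least $d$. For $\phi\le d/2$ we have
$u^2/(1+\cos\phi)\le u^2/2+u^2\phi^2\le u^2/2+CK^2$. Hence
$I\ge cd\varphi(u)=c\lambda d\Psi(u)$. By inclusion--exclusion,
\[
Q\le2\Psi(u)e^{Cy}-\Psi(u)-I\le\Psi(u)(1+C'y-c\lambda d),
\]
which again suffices.

ii) The first bound follows from (F1) and (F3). Let $v(s,s')=\Var(W(s)-W(s'))$ and
$d^2=v(t,t')$, so that $d\ge y(m-1)^\gamma$. Call the second expectation $Q$. If
$d\le K$, we use $\EE\max(e^{W(t)},e^{W(t')})=2\Psi(-d/2)\ge1+cd$ to get
$Q\le2e^{Cy}-1-cd\le e^{C'y-cd}$. If $d>K$, then $v\ge d^2/4$ on
$\Delta_k\times\Delta_l$. With $G$ denoting the centered part of the left side,
\[
\tfrac12(W(s)+W(s'))=G(s,s')-\tfrac12\Var G(s,s')-v(s,s')/8 .
\]
Bounding the minimum by the geometric mean, we obtain $Q\le e^{Cy-d^2/32}$ from (F1).
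\end{proof}

Let $A_-,A_+,A_0$ be arbitrary subsets of a compact interval, with
$A_\pm\ne\emptyset$. For a continuous function $x$ put
\[
U(x)=\min\big(e^{\sup_{A_-}x},e^{\sup_{A_+}x}\big),\qquad
\Xi(x)=\big(U(x)-e^{\sup_{A_0}x}\big)_+ ,
\]
where $\sup\emptyset=-\infty$. Thus $\Xi(x)$ is the $e^wdw$-measure of those $w$ for
which $\{x>w\}$ meets $A_-$ and $A_+$ but not $A_0$.

\begin{lem}\label{interp}
Let $G_0,G_1$ be independent centered continuous Gaussian processes, and let
$g_0,g_1$ be continuous functions. For $\theta\in[0,1]$ put
\[
G_\theta=\sqrt{1-\theta}\,G_0+\sqrt\theta\,G_1,\qquad
Y_\theta=G_\theta-\tfrac12\Var G_\theta+(1-\theta)g_0+\theta g_1,
\]
and $v_\theta(s,t)=\Var(G_\theta(t)-G_\theta(s))$. If
$|v_1-v_0|\le\eta\min(v_0,v_1)$, then
\[
|\EE\Xi(Y_1)-\EE\Xi(Y_0)|\le3\sup_\theta\EE\Big[U(Y_\theta)
\big(\eta\|G_\theta\|+\eta\|\Var G_\theta\|+\|g_1-g_0\|\big)\Big].
\]
\end{lem}

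\begin{proof}
By continuity we may assume that the three sets are finite. By duplicating points
we may assume that they are disjoint. Let $\xi_s$ be i.i.d.\ variables with a
smooth density supported in $(0,\epsilon)$, and let $\chi(y)=\PP(\xi_s\ge y)$.
Define the smooth functions
\begin{gather*}
\tilde\Xi(x)=\EE\Xi(x-\xi),\qquad\tilde U(x)=\EE U(x-\xi),\\
M_B(x)=\EE\max_{s\in B}(x_s-\xi_s),\qquad P_B=\prod_{s\in B}\chi(x_s-w).
\end{gather*}
Then $e^{-\epsilon}U\le\tilde U\le U$, and
\[
\tilde\Xi=\int e^w(1-P_{A_-})(1-P_{A_+})P_{A_0}\,dw,\qquad
M_B=\int(1_{\{w>0\}}-P_B)\,dw .
\]
Consequently $\partial_sM_B\ge0$ and $\partial_s\partial_tM_B\le0$ for $s\ne t$.
Also $\partial_s\tilde U\ge0$. Adding a constant to $x$ shows that
$\sum_s\partial_sM_B=1$, $\sum_s\partial_s\tilde U=\tilde U$ and
$\sum_s\partial_s\tilde\Xi=\tilde\Xi$.

The integrand of $\tilde\Xi$ and its $x$-derivatives vanish unless $e^w<U(x)$. For
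$s\ne t$, let $B$ be the union of those sets among $A_-,A_+,A_0$ that contain $s$
or $t$. There are at most six such unions. The factors that are not differentiated
lie in $[0,1]$, so
\begin{equation}\label{deriv}
|\partial_s\partial_t\tilde\Xi|\le U\,|\partial_s\partial_tM_B|,
\qquad\text{and similarly}\qquad\sum_s|\partial_s\tilde\Xi|\le3U .
\end{equation}
Gaussian interpolation, together with
$\sum_t\partial_s\partial_t\tilde\Xi=\partial_s\tilde\Xi$, gives
\begin{equation}\label{dtheta}
\frac{d}{d\theta}\EE\tilde\Xi
=-\frac14\sum_{s\ne t}(v_1-v_0)(s,t)\,\EE\partial_s\partial_t\tilde\Xi
+\sum_s(g_1-g_0)(s)\,\EE\partial_s\tilde\Xi .
\end{equation}
Here and below all functions are evaluated at $Y_\theta$. Let $R$ be the covariance
of $G_\theta$. Since $\sum_t\partial_s\partial_tM_B=0$,
\[
\sum_{s,t}R(s,t)\partial_s\partial_tM_B
=\frac12\sum_{s\ne t}v_\theta(s,t)|\partial_s\partial_tM_B| .
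\]
Gaussian integration by parts therefore yields
\begin{align*}
\frac12\sum_{s\ne t}v_\theta(s,t)\,\EE\big[\tilde U|\partial_s\partial_tM_B|\big]
&=\sum_s\EE\big[G_\theta(s)\tilde U\partial_sM_B\big]
-\sum_{s,t}R(s,t)\,\EE\big[\partial_t\tilde U\,\partial_sM_B\big]\\
&\le\EE\big[U\,(\|G_\theta\|+\|\Var G_\theta\|)\big].
\end{align*}
Insert this and \eqref{deriv} into \eqref{dtheta}, use
$|v_1-v_0|\le\eta v_\theta$, integrate over $\theta$, and let $\epsilon\to0$.
\end{proof}

\subsection{Proof of Proposition \ref{PP}}
Let $\nu_i^0$ be the law of the set $\{X_i>f_i\}$. Let $\nu_i^1$ be the
distribution of $\{W_i+h_i>w\}$ under $e^wdw\otimes\PP$. Let $F$ be the event that
the set meets both $\Delta_k$ and $\Delta_l$.

{\bf Step 1. The bounds \eqref{apriori}.} Let $u'\le u''$ be the two numbers
$\min_{\Delta_k}f_i$ and $\min_{\Delta_l}f_i$. Lemma~\ref{two} i) bounds
$\nu_i^0(F)$ both by $\Psi(u'')e^{Cy_i}$ and by $\Psi(u')e^{y_i(C-cm^\gamma)}$. Take
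the geometric mean, and argue in the same way with part ii). This gives
\begin{equation}\label{both}
\nu_i^0(F)\le\Pi_ie^{y_i(C-cm^\gamma)},\qquad
\nu_i^1(F)\le\Pi_i'e^{y_i(C-cm^\gamma)} .
\end{equation}
Multiplying over $i$ proves \eqref{apriori}. Hence in proving \eqref{local} we may
assume that $m^4D\le c_1$, for a small constant $c_1$.

{\bf Step 2. One coordinate.} Let $A_-\subset\Delta_k$ and $A_+\subset\Delta_l$ be
non-empty, and let $A_0\subset J$. Let $\Ev$ be the event that the set meets $A_-$
and $A_+$ but not $A_0$. We claim that
\begin{equation}\label{one}
|\nu_i^0(\Ev)-\nu_i^1(\Ev)|\le Cm^4(D_i+\eta y_i)\,\Pi_i\,e^{-cy_im^\gamma}.
\end{equation}
We drop the index $i$ except in $D_i$ and $\Pi_i$. Apply \eqref{reg} on $J$, where
$\rho\le Cm\delta\le1$. With $V_\pm,V_0$ the suprema of $V$ over $A_\pm,A_0$,
\[
\nu^0(\Ev)=\EE\big(\Psi(u-\min(V_-,V_+))-\Psi(u-V_0)\big)_+ .
\]
By \eqref{taylor},
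$0\le\Psi(u)e^{\lambda x}-\Psi(u-x)\le\frac12x^2\Psi(u)e^{\lambda x}$. So for
$Y_0=\lambda V+\log\Psi(u)$ we get
\begin{equation}\label{first}
|\nu^0(\Ev)-\EE\Xi(Y_0)|\le\EE\big[U(Y_0)\|V\|^2\big].
\end{equation}
On the other hand $\nu^1(\Ev)=\EE\Xi(Y_1)$, where $Y_1=W(\cdot-t_*)+h$. Both
processes have the form required in Lemma~\ref{interp}, with $G_0=\lambda Z/r_*$,
$G_1=\sqrt2zB(\cdot-t_*)$ and $g_1=h$.

Put $\iota=1/r_*-1\in[0,\rho^2]$. Since $\Var G_0=\lambda^2(r_*^{-2}-1)$,
\[
g_0=\log\Psi(u)-\lambda(f-u)-\lambda(f-u)\iota+\lambda(\lambda-u)\iota
+\tfrac12\lambda^2\iota^2 .
\]
Using \eqref{taylor}, $\lambda(\lambda-u)<1$ and $\lambda\delta\le L$, we obtain
\[
\|g_0-\log\Psi(f)\|\le Cm^4(\delta+\osc f)^2,\qquad\|g_1-g_0\|\le Cm^4D_i .
\]
Next,
\[
\frac{v_0(s,t)}{\lambda^2}=\frac{d(s,t)^2}{r_*(s)r_*(t)}
+\Big(\frac1{r_*(s)}-\frac1{r_*(t)}\Big)^2,\qquad
|r_*(s)-r_*(t)|\le\rho\,d(s,t).
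\]
Hence $|\log(v_0/v_1)|\le\eta+C\rho^2$, and Lemma~\ref{interp} applies with
$C(\eta+m^2\delta^2)$ in place of $\eta$. By (F3) and \eqref{reg}, the $L^3$ norms of
$\|V\|^2$ and of $\|G_\theta\|+\|\Var G_\theta\|$ are at most
$Cm^4(\delta+\osc f)^2$ and $Cm^2y$, respectively. So \eqref{first},
Lemma~\ref{interp} and H\"older's inequality give
\[
|\nu^0(\Ev)-\nu^1(\Ev)|\le Cm^4(D_i+\eta y)\,
\sup_\theta\big(\EE U(Y_\theta)^{3/2}\big)^{2/3}.
\]

It remains to bound the last factor. Put $\sigma^2=\Var G_\theta$ and
$G(s,t)=\frac34(G_\theta(s)+G_\theta(t))$ on $\Delta_k\times\Delta_l$. Since
$g_0,g_1\le\log\Psi(f)+C$, bounding the minimum by the geometric mean gives
\[
U(Y_\theta)^{3/2}\le C\,\Pi_i^{3/2}\exp\sup_{s,t}\big(G(s,t)-\tfrac38\sigma(t)^2\big).
\]
As $G_\theta(t_*)=0$ and $t_*\in\Delta_k$, we have $\sigma(s)\le Cy$ and
$\sigma(t)\ge cy(m-2)_+^\gamma$. Thus
\[
\tfrac12\Var G(s,t)-\tfrac38\sigma(t)^2
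\le\tfrac9{32}(\sigma(t)+Cy)^2-\tfrac38\sigma(t)^2
\le C-\tfrac1{16}\sigma(t)^2\le C-cym^\gamma .
\]
Also $\EE\sup G\le Cy$ by (F3). Now (F1) gives
$\EE U(Y_\theta)^{3/2}\le C\Pi_i^{3/2}e^{-cym^\gamma}$, which proves \eqref{one}.

{\bf Step 3. Replacement.} Pass from $\bigotimes_i\nu_i^0$ to
$\bigotimes_i\nu_i^1$ one factor at a time. At step $i$, fix the other $n-1$ sets.
Let $A_-$, $A_+$ and $A_0$ be the parts of their intersection that lie in
$\Delta_k$, in $\Delta_l$ and in the blocks between. The difference vanishes unless
$A_-$ and $A_+$ are non-empty, and in that case it is bounded by \eqref{one}. By
\eqref{both} and $\Pi_j'\le\Pi_je^{D_j}$, the configurations with
$A_\pm\ne\emptyset$ have measure at most $C\prod_{j\ne i}\Pi_je^{-cy_jm^\gamma}$. So
step $i$ changes the measure of $\Ev_{kl}$ by at most
$Cm^4(D_i+\eta y_i)\Pi e^{-c\Lambda m^\gamma}$. Summing over $i$ proves
\eqref{local}. \qed

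\subsection{Proof of Proposition \ref{Pick}}
By Lemma~\ref{two} ii),
$q\HH_{\z}\le\HH_{\z,0}([0,q])\le\prod_i\exp(Cz_iq^{\kappa_i/2})=e^C$. For the lower
bound we follow \cite[Proposition 3.2]{DHJT}, but use the exact two-point measure.
We have $\nu_{\z,0}(t\in O)=1$, and for $|t-s|\ge q$, by \eqref{taylor} at $u=0$,
\[
\nu_{\z,0}(s,t\in O)=\prod_i2\Psi\big(z_i|t-s|^{\kappa_i/2}/\sqrt2\big)
\le\exp\big(-|(t-s)/q|^\gamma/\sqrt\pi\big).
\]
Bonferroni's inequality on the lattice $Kq\mathbb Z$ gives
$Kq\HH_{\z}\ge1-\sum_{j\ge1}e^{-(Kj)^\gamma/\sqrt\pi}\ge1/2$ for a large constant $K$.

Increasing $z_i$ amounts to adding to $W_i$ an independent process $W'$ with
$\EE e^{W'(t)}=1$. Given the other coordinates, the hitting measure has the form
$\EE\sup_Ae^{W_i+h_i}$, and by Jensen's inequality it does not decrease. This proves
monotonicity. By self-similarity, replacing each $z_i$ by $z_i\theta^{\kappa_i/2}$
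multiplies $\HH_{\z}$ by $\theta$. Together with monotonicity this gives lower
semicontinuity. Finally, $\HH_{\z}$ is upper semicontinuous, being the infimum of
the continuous functions $\z\mapsto\HH_{\z,0}([0,S])/S$. \qed

\subsection{Proof of Proposition \ref{Piter}}
Let $\tau=\min(q,\ell)$, $\Delta_k=[k\tau,(k+1)\tau]\subset E$ and
$x_k=|k|\tau/\ell$. Then $\Lambda\le1$, with equality if $\tau=q$. Since
$\sum_i\osc_{\Delta_k}h_i\le C(1+x_k)^{(\beta-1)_+}$, the hypothesis and
\eqref{apriori} give
\begin{equation}\label{decay}
\sum_i\max_{\Delta_k}h_i\le C-cx_k^\beta,\qquad
\nu_{\z,\h}(\Ev_{kl})\le Ce^{-c(x_k^\beta+x_l^\beta+\Lambda m^\gamma)} .
\end{equation}
Summing over $k=l$ gives $\HH_{\z,\h}(E)\le C\ell/\tau$. Conversely
$\HH_{\z,\h}(E)\ge1$. Also, as in \cite[Proposition 3.4]{DHJT}, \eqref{shift} gives
\[
\HH_{\z,\h}(E)\ge e^{-L}\HH_{\z,0}([0,\ell])\ge e^{-L}\ell\HH_{\z}\ge c\ell/q .
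\]

Let $\ell/q\to\infty$, and expand $\HH_{\z,\h}(E)$ by \eqref{expand}. By
\eqref{decay}, the terms with $x_k>K$ or $m>K$ contribute at most
$\epsilon_K\ell/q$, where $\epsilon_K\to0$ as $K\to\infty$. In each remaining term
$\sum_i\osc_Jh_i\to0$ uniformly, and $\nu_{\z,\h}(\Ev_{kl})$ is a signed sum of at
most four hitting measures, each at most $CK$. So \eqref{shift} gives
$\nu_{\z,\h}(\Ev_{kl})=e^{\sum_ih_i(k\tau)}\mu_m(\z)+o(1)$ uniformly. By
\eqref{series} the total is a Riemann sum for $\HH_{\z}\int_Ee^{\sum_ih_i}$, up to
an error $(C\epsilon_K+o(1))\ell/q$.

Let $\ell/q\to0$. By \eqref{decay}, the complement of $E_K=E\cap[-K\ell,K\ell]$
contributes at most $\epsilon_K$. By monotonicity, a shift of $\boldsymbol w$, (F1)
and (F3),
\[
1\le\frac{\HH_{\z,\h}(E_K)}{\HH_{0,\h}(E_K)}\le\prod_i\EE e^{\sup_{E_K}W_i}
\le e^{CK(\ell/q)^\gamma}\to1 .
\]
In both cases the claim follows by letting $K\to\infty$. \qed

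\subsection{Proof of Theorem \ref{T1}}
Divide $[0,T]$ into $N=\lceil T/q\rceil$ blocks $\Delta_1,\dots,\Delta_N$ of length
$\tau\in[q/2,q]$. Put $\psi_k=\max_{\Delta_k}\psi$ and $\Sigma=\sum_k\psi_k$. For
$k\le l$ and $x\in\Delta_k$, apply Proposition~\ref{PP} with $t_*=x$, $\z=\z(x)$ and
$h_i\equiv\log\Psi(f_i(x))$.

By \eqref{A} and \eqref{B} we have $a_i(x)\asymp a_i(0)$ and $z_i(x)\asymp z_i(0)$.
Hence $\Lambda\asymp1$ and $\sum_i\delta_i^2\le C\ve$. Moreover
$\eta=\omega(m\tau)\le m\omega(q)$, and
$\sum_i\osc_Jf_i\le C\sum_i\osc_J\log\Psi(f_i)\le Cm\zeta$. Thus $D\le Cm^2\ve$ and
$\Pi+\Pi'\le C(\psi_k+\psi_l)$, so that
\[
|\PP(\Ev_{kl})-\psi(x)\mu_m(\z(x))|\le C\ve\,m^6e^{-cm^\gamma}(\psi_k+\psi_l).
\]
Sum over $l$ with the signs of \eqref{expand}, average over $x\in\Delta_k$, and sum
over $k$. By \eqref{series} and the bound $\mu_m\le Ce^{-cm^\gamma}$,
\begin{align*}
\Big|p-\int_0^T\HH_{\z(x)}\psi(x)\,dx\Big|
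&\le C\ve\Sigma+C\sum_k\psi_k\sum_{m>N-k+1}e^{-cm^\gamma}\\
&\le C\ve\Sigma+C\max_k\psi_k .
\end{align*}
Since $|\psi_{k+1}-\psi_k|\le C\zeta\psi_k$, we have
$\max_k\psi_k\le\min_k\psi_k+C\zeta\Sigma\le(1/N+C\zeta)\Sigma\le C\ve\Sigma$. By
Proposition~\ref{Pick} the integral is at least $c\Sigma$. \qed

\subsection{Proof of Proposition \ref{sharp}}
In both examples \eqref{A} holds with $\omega(x)=C\min(x,1)^{\min(\kappa,1)}$, where
$\kappa=2$ in i). The stated orders of $\ve$ follow.

i) This is the classical upcrossing count; compare \cite{Pham}. Each $X_i$ is a
sinusoid of period $2\pi$ and $f_i\ge0$, so $\{X_i>f_i\}\cap[0,1]$ is an interval.
Almost surely, a non-empty intersection either contains $0$ or starts at an
upcrossing of exactly one coordinate. By Rice's formula the upcrossings have
intensity $\varphi(f_i)/\sqrt{2\pi}$. With $z_i=\lambda(f_i)/\sqrt2$ this gives
$p=\psi\,(1+\sum_iz_i/\sqrt\pi)$.

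The sets $\{W_i>w_i\}$ are also intervals, since $W_i$ is a concave parabola. A
direct computation gives $\EE e^{\sup_{[0,S]}W_i}=1+Sz_i/\sqrt\pi$, so their left
endpoints have intensity $z_i/\sqrt\pi$. The same count yields
$\HH_{\z}=\sum_iz_i/\sqrt\pi=1/(\sqrt\pi q)$, and i) follows.

ii) In view of Theorem~\ref{T1} only the lower bound is needed. Here
$z_i=\lambda:=\lambda(0)$. For a non-empty $A\subset[0,1]$ put
\[
F_0(A)=2\PP(\sup\nolimits_AX_1>0),\qquad F_1(A)=\EE e^{\sup_AW_1},\qquad
\varrho=(\operatorname{diam}A)^{\kappa/2}.
\]
Let $\mathcal A(A)$ be the supremum of the areas of triangles in $L^2(\PP)$ with
vertices in $\{\sqrt2B_1(t):t\in A\}$. We claim that
\begin{equation}\label{gap}
F_1(A)-F_0(A)\ge c\,\mathcal A(A)-C\varrho^3 .
\end{equation}
We may assume that $A$ is finite. Since $F_1-F_0\ge-1$, we may also assume that
$\varrho$ is small. Choose $t_*\in A$, and let $G=\sqrt2B_1(\cdot-t_*)$ and
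$M=\max_AG$. Let $\sigma_*^2$ be the value of $\Var G$ at the maximizing point. By
\eqref{reg}, the inequality $2\Psi(-x)\le1+\lambda x$ for $x\ge0$, the formula for
$v_0$ in Step 2, and the Sudakov--Fernique inequality,
\[
F_0(A)\le1+\lambda\EE\max_A(Z/r_*)\le1+\lambda\EE M+C\varrho^3 .
\]
Since $e^x\ge1+x+x^2/2+x^3/6$,
\[
F_1(A)\ge\EE e^{\lambda M-\lambda^2\sigma_*^2/2}
\ge1+\lambda\EE M+\tfrac12\lambda^2\EE(M^2-\sigma_*^2)-C\varrho^3 .
\]
Let $\mathcal K\subset L^2(\PP)$ be the convex hull of $\{G(t):t\in A\}$, with
intrinsic volumes $\mathsf V_j$. Tsirelson's formula \cite{Tsi,Vit} states that
\[
\EE\exp\max_{\xi\in\mathcal K}\big(s\xi-\tfrac12s^2\Var\xi\big)
=\sum_j(s/\sqrt{2\pi})^j\mathsf V_j,\qquad s>0 .
\]
Comparing the coefficients of $s^2$ gives $\EE(M^2-\sigma_*^2)=\mathsf V_2/\pi$. The
functional $\mathsf V_2$ is monotone under inclusion and equals the area on planar
sets. Thus $\mathsf V_2\ge\mathcal A(A)$, which proves \eqref{gap}.

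Take the blocks from the proof of Theorem~\ref{T1}, so that
$\tau^\kappa\asymp n^{-2}$ and $N\asymp n^{2/\kappa}$. Replace the measures
$2\nu_i^0$ by $\nu_i^1$, with $\h=0$, one at a time. Then
\[
\HH_{\z,0}([0,1])-2^np=\sum_i\int_{A\ne\emptyset}(F_1-F_0)(A)\,\nu^{(i)}(dA),
\]
where $\nu^{(i)}$ is the distribution, at step $i$, of the intersection of $[0,1]$
with the other $n-1$ sets. By \eqref{both}, the sets that meet $\Delta_k$ and
$\Delta_l$ have $\nu^{(i)}$-measure at most $Ce^{-cm^\gamma}$. Let $S(A)$ be the
number of $k$ with $k\tau,(k+1)\tau,(k+2)\tau\in A$. It follows that
\[
\int\varrho^3d\nu^{(i)}\le CNn^{-3},\qquad\int S^2d\nu^{(i)}\le CN .
\]
For a single coordinate, the sets containing a given point have measure $1$. By
Lemma~\ref{two}, those meeting a given block have measure at most $1+C/n$. So those
containing three given consecutive grid points have measure at least $1-C/n$.
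Therefore $\int S\,d\nu^{(i)}\ge cN$, and $\nu^{(i)}(S\ge1)\ge cN$ by the
Cauchy--Schwarz inequality.

If $S(A)\ge1$ then $\mathcal A(A)\ge c\tau^\kappa$, because the corresponding
triangle has sides in the ratio $1:1:2^{\kappa/2}$ and $\kappa<2$. By \eqref{gap},
\[
\HH_{\z,0}([0,1])-2^np\ge nN(cn^{-2}-Cn^{-3}).
\]
Finally, \eqref{series} gives $\HH_{\z,0}([0,1])\le\HH_{\z}+C$. Since
$\HH_{\z}\asymp N$ and $N/n\to\infty$, we conclude that
$\HH_{\z}-2^np\ge c\HH_{\z}/n$ for large $n$. \qed

\subsection{Proof of Theorem \ref{T2}}
Shift time so that $t_0=0$. We have $f_i\asymp\lambda(f_i)\asymp u$ and
$nu^2=\ell^{-\beta}$. Assumption III and \eqref{taylor} give, for $|t|\le1/L$,
\begin{equation}\label{drift}
|\log\Psi(f_i(t))-\log\Psi(f_i(0))-h_i(t)|
\le Cu^2|t|^\beta\big(\omega(|t|)+|t|^\beta\big).
\end{equation}
Sum over $i$, compare with Assumption I, and let $t\to0$. By homogeneity,
$\sum_ih_i(t)\le-|t/\ell|^\beta/L$ on $E$. So Proposition~\ref{Piter} applies, and
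we use $\tau$, $\Delta_k$ and $x_k$ from its proof.

{\it Near $t_0$.} By \eqref{decay} and \eqref{drift} there is a small constant
$t_1>0$ such that every block $\Delta_k\subset E\cap[-2t_1,2t_1]$ lies in the time
interval and satisfies
\[
\prod_i\max_{\Delta_k}\Psi(f_i)\le C\psi(0)e^{-cx_k^\beta}.
\]
For two such blocks apply Proposition~\ref{PP} to the processes $X_i/\sigma_i$, with
weights $\z$ and drifts $h_i+\log\Psi(f_i(0))$. Let $x=1+\max(x_k,x_l)$, so that
$J\subset[-x\ell,x\ell]$. Then $\sum_i\delta_i^2\le C\ve$ and
$\osc_Jf_i\le Cu(x\ell)^\beta$, and we may take
$\eta\le\min(C,\omega(x\ell)+C(x\ell)^\beta)$. With \eqref{drift} this gives
$D\le Cx^{2\beta+1}\ve$. Hence
\[
|\PP(\Ev_{kl})-\psi(0)\nu_{\z,\h}(\Ev_{kl})|
\le C\ve\,\psi(0)\,m^4x^{2\beta+1}e^{-cx^\beta-c\Lambda m^\gamma}.
\]
If $\tau=q$ then $\Lambda=1$, and if $\tau=\ell$ then $m\le2x$. In both cases the
sum over $k\le l$ is at most $C\ve\psi(0)\ell/\tau$. By \eqref{expand}, this bounds
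the error on the union of these blocks, which contains $E\cap[-t_1,t_1]$.

{\it Away from $t_0$.} Cover the times with $|t|\ge t_1$ by at most
$C(nu^2)^{1/\gamma}$ intervals of length at most $(nu^2)^{-1/\gamma}$. Assumption IV
gives $1-r_i(s,t)\le C|t-s|^{2\gamma}$ and $|f_i(t)-f_i(s)|\le Cu|t-s|^\gamma$.
Apply the first bound of Lemma~\ref{two} i), with $\kappa=2\gamma$ and
$\delta=1/(nu^2)$, to each coordinate. By Assumption I, the probability of a
conjunction on one of these intervals is at most $C\psi(0)e^{-cnu^2}$. By
\eqref{decay}, the region $|t|\ge t_1$ contributes at most
$C(\ell/\tau)e^{-cnu^2}$ to $\HH_{\z,\h}(E)$.

Altogether $|p_u-\psi(0)\HH_{\z,\h}(E)|\le C\ve\psi(0)\ell/\tau$. Since
$\HH_{\z,\h}(E)\ge c\ell/\tau$ by Proposition~\ref{Piter}, the theorem follows. \qed

\begin{thebibliography}{99}
\bibitem{AT} R.~J. Adler and J.~E. Taylor, \emph{Random Fields and Geometry},
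Springer, 2007.
\bibitem{BDL} L. Bai, K. D\c{e}bicki and P. Liu, Extremes of vector-valued Gaussian
processes with trend, \emph{J. Math. Anal. Appl.} 465 (2018); arXiv:1801.02465.
\bibitem{Bor} C. Borell, The Brunn--Minkowski inequality in Gauss space,
\emph{Invent. Math.} 30 (1975).
\bibitem{Cha} S. Chatterjee, An error bound in the Sudakov--Fernique inequality,
arXiv:math/0510424.
\bibitem{DHJT} K. D\c{e}bicki, E. Hashorva, L. Ji and K. Tabi\'s, Extremes of
vector-valued Gaussian processes: exact asymptotics, \emph{Stochastic Process.
Appl.} 125 (2015); arXiv:1505.06461.
\bibitem{DHW} K. D\c{e}bicki, E. Hashorva and L. Wang, Extremes of vector-valued
Gaussian processes, \emph{Stochastic Process. Appl.} 130 (2020); arXiv:1911.06350.
\bibitem{EA} Exact asymptotics for Gaussian extremes: scalar methods and vector
extensions, preprint, arXiv:2612.45775.
\bibitem{HR} E. Humbert and K. Raschel, On the first hitting time of a
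high-dimensional orthant, arXiv:2411.17023.
\bibitem{IK} P. Ievlev and N. Kriukov, Extremes of vector-valued locally additive
Gaussian fields with application to double crossing probabilities, arXiv:2401.05527.
\bibitem{ISN} P. Ievlev, T. Shashkov and S. Novikov, Asymptotic behavior of path
functionals for vector-valued Gaussian processes at high levels, arXiv:2607.16502.
\bibitem{KSH} Z. Kabluchko, M. Schlather and L. de Haan, Stationary max-stable
fields associated to negative definite functions, \emph{Ann. Probab.} 37 (2009).
\bibitem{Kwa} S. Kwapie\'n, A remark on the median and the expectation of convex
functions of Gaussian vectors, in \emph{Probability in Banach Spaces 9},
Birkh\"auser, 1994.
\bibitem{Pham} V.-H. Pham, Conjunction probability of smooth centered Gaussian
processes, arXiv:1909.07086.
\bibitem{Pit} V.~I. Piterbarg, \emph{Asymptotic Methods in the Theory of Gaussian
Processes and Fields}, Amer. Math. Soc., 1996.
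\bibitem{Tsi} B.~S. Tsirelson, A geometric approach to maximum likelihood estimation
for infinite-dimensional Gaussian location II, \emph{Theory Probab. Appl.} 30 (1985),
820--828.
\bibitem{Vit} R.~A. Vitale, The Wills functional and Gaussian processes,
\emph{Ann. Probab.} 24 (1996), 2172--2178.
\bibitem{WF} K.~J. Worsley and K.~J. Friston, A test for a conjunction,
\emph{Statist. Probab. Lett.} 47 (2000).
\end{thebibliography}
\end{document}
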